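\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degeneracy of orbifold curves via a real flow]{Degeneracy of orbifold entire curves via a real flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rousseau's theorem that the orbifold entire curves of a smooth orbifold surface of general type with $c_1^2>c_2$ lie in one proper subvariety. The part concerning foliations, which goes back to McQuillan and Brunella, is proved in full. We read the contribution of a singular point as the flux of a measure preserving flow, so that one argument covers all reduced singularities.
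\end{abstract}

\maketitle

\section{Introduction}
Since the work of Green and Griffiths, a big canonical bundle is expected to confine entire curves. The question extends to the geometric orbifolds of Campana \cite{C04}. These are pairs $(X,\Delta)$ with $\Delta=\sum_i(1-\frac1{m_i})C_i$, and their entire curves are those which meet each $C_i$ only with multiplicity at least $m_i$. In this setting one has (see \cite{Rou10})

\begin{conjecture}
If $(X,\Delta)$ is a smooth projective orbifold and $K_X+\Delta$ is big, some proper subvariety of $X$ contains all the orbifold entire curves.
\end{conjecture}

For surfaces with $\Delta=0$ and $c_1^2>c_2$, this is due to Bogomolov \cite{Bo77} and McQuillan \cite{McQ}. Our purpose is to simplify the proof of the orbifold version, the main theorem of Rousseau's paper \cite{Rou12}.

\begin{thma}
Let $(X,\Delta)$, $\Delta=\sum_{i=1}^n(1-\frac1{m_i})C_i$, be a smooth projective orbifold surface with $K_X+\Delta$ big. Write $g_i$ for the genus of $C_i$ and $\overline c_1,\overline c_2$ for the logarithmic Chern classes of $(X,\lceil\Delta\rceil)$. Assume that
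\begin{equation}\label{ineq}
\overline c_1^2-\overline c_2-\sum_{i=1}^n\frac1{m_i}\Big(2g_i-2+\sum_{j\neq i}C_iC_j\Big)+\sum_{1\leq i\leq j\leq n}\frac{C_iC_j}{m_im_j}>0.
\end{equation}
Then all non-constant orbifold entire curves of $(X,\Delta)$ lie in one proper subvariety $Y\subsetneq X$.
\end{thma}

In \cite{Rou12}, the Riemann-Roch formula for stacks provides an orbifold symmetric differential. The rest, which is the difficult part, is quoted from \cite{Rou10}. It is the following statement, formulated there for pairs of general type.

\begin{thmb}
Let $(X,\Delta)$ be a smooth projective orbifold surface such that $H^0(X,S^N\Omega_{(X,\Delta)}\otimes A^{-1})\neq0$ for some $N\geq1$ and some ample line bundle $A$. Then all non-constant orbifold entire curves of $(X,\Delta)$ lie in one proper subvariety $Y\subsetneq X$.
\end{thmb}

McQuillan's method lifts a Zariski dense curve to a leaf of a foliation and estimates the degrees of the tangent and normal bundles along it. The first estimate is his refined tautological inequality. For the second, Brunella \cite{Br99} proved an inequality for invariant currents, by going through the different types of reduced singularities. The logarithmic version is due to El Goul \cite{EG}; for orbifolds see \cite{Rou10} and \cite{CDR}. The shortest route we know is that of P\u aun and Sibony \cite{PS}. They observed, for $\Delta=0$, that once a symmetric differential is available the normal bundle estimate suffices. For that estimate they still rely on a case by case analysis. A recent preprint of Guo, Hou and Xie \cite[Theorem 1.2]{GHX} implies Theorem A even without \eqref{ineq}, by a much longer argument on foliations in jet spaces of arbitrary order.

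We start from the observation of P\u aun and Sibony and make three simplifications.
\begin{enumerate}
\item The case by case analysis is replaced by Lemma \ref{flux}, which is our main point. The contribution of a singular point is the flux of a real flow preserving a measure. Almost no orbit stays near the point, so whatever enters must leave, and this gives the sign. No linearization, normal form or holonomy is needed.
\item The multiplicities $m_i$ are dealt with on $X$ itself, by a Taylor expansion of the symmetric differential (Proposition \ref{polar}). No orbifold structure has to be carried over to the foliated surface.
\item We never assume that the curve is Zariski dense. Thus $Y$ is obtained at once, without the usual separate treatment of algebraic curves by Jouanolou's theorem.
\end{enumerate}
Besides textbook algebraic geometry, we use four classical results, each stated where it is needed: the logarithmic derivative lemma, Kawamata's covering lemma, Seidenberg's reduction theorem and Siu's decomposition theorem.

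Section 2 contains the definitions and some Nevanlinna theory. In section 3 we construct a symmetric differential. In section 4 we show that it forces the conormal bundle of an orbifold curve to have positive degree. Section 5 proves the opposite inequality for foliations, and section 6 combines the two.

\section{Orbifold curves and symmetric differentials}
\subsection{Definitions}
Throughout, $X$ is a smooth connected complex projective surface and $\Delta=\sum_i(1-\frac1{m_i})C_i$, with $m_i\in\{2,3,\dots,\infty\}$ and $1/\infty=0$. As in the computations of \cite{Rou12}, smoothness of $(X,\Delta)$ means that the $C_i$ are smooth and that $D=\lceil\Delta\rceil=\sum_iC_i$ has normal crossings. Subvarieties may be reducible, and entire curves are non-constant.

\begin{definition}
An entire curve $f:\bC\to X$ is an orbifold curve if $f(\bC)\not\subset D$ and, for each $i$, every point of $f^*C_i$ has multiplicity at least $m_i$. For $m_i=\infty$ this means that $f$ omits $C_i$.
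\end{definition}

Take local coordinates $(x_1,x_2)$ in which $D$ is a union of axes. If $\{x_j=0\}$ lies in $C_i$, put $\tau_j=dx_j/x_j$ and $w_j=1/m_i$. If it does not lie in $D$, put $\tau_j=dx_j$ and $w_j=0$. Then $\tau_1,\tau_2$ is a frame of $\Omega_X(\log D)$.

\begin{definition}
The sheaf $S^N\Omega_{(X,\Delta)}$ consists of the sections $u=\sum_{|\alpha|=N}u_\alpha\tau_1^{\alpha_1}\tau_2^{\alpha_2}$ of $S^N\Omega_X(\log D)$ such that, locally,
\begin{equation}\label{orb}
u_\alpha=O\big(|x_1|^{w_1\alpha_1}|x_2|^{w_2\alpha_2}\big).
\end{equation}
\end{definition}

Equivalently, $x_1^{\lceil w_1\alpha_1\rceil}x_2^{\lceil w_2\alpha_2\rceil}$ divides $u_\alpha$, which is the definition used in \cite{Rou12}. If $f$ is an orbifold curve, the poles of $\tau_j(f')$ are simple, and at each of them $|x_j\circ f|^{w_j}$ vanishes to order at least $1$. Hence
\begin{equation}\label{hol}
(u_\alpha\circ f)\,\tau_1(f')^{\beta_1}\tau_2(f')^{\beta_2}\ \text{ is holomorphic whenever }0\leq\beta_j\leq\alpha_j.
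\end{equation}

\subsection{Nevanlinna theory}
Our reference is \cite{NW}. For an entire curve $h$ in a projective manifold $S$ and a smooth $2$-form $\gamma$, put
$$T_h(r,\gamma)=\int_1^r\frac{dt}t\int_{|z|<t}h^*\gamma.$$
We write $T_h(r,L)$ when $\gamma$ is the Chern form of a hermitian line bundle $L$. If $\sigma\not\equiv0$ is a holomorphic section of $h^*L$, Jensen's formula gives
\begin{equation}\label{jensen}
T_h(r,L)\geq-\frac1{2\pi}\int_0^{2\pi}\log\|\sigma(re^{i\theta})\|\,d\theta-O(1).
\end{equation}
The logarithmic derivative lemma says that, for a meromorphic function $\psi\not\equiv0$ on $\bC$ with characteristic $T(r,\psi)$,
$$\int_0^{2\pi}\log^+\Big|\frac{\psi'}{\psi}(re^{i\theta})\Big|\,d\theta=O\big(\log^+T(r,\psi)+\log r\big)$$
for $r$ outside a set of finite Lebesgue measure.

We also need the standard construction of a closed current from $h$, due to Ahlfors and McQuillan \cite{McQ}. Fix a K\"ahler form $\kappa$ and put $T(r)=T_h(r,\kappa)$.

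\begin{lemma}\label{current}
Outside any given set of finite Lebesgue measure there are radii $r_n\to\infty$ such that $T_h(r_n,\cdot)/T(r_n)$ converges to a non-zero closed positive current $\Phi$. It satisfies $\Phi\cdot G\geq0$ for every effective divisor $G$ which does not contain $h(\bC)$.
\end{lemma}

\begin{proof}
Let $a(r)=rT'(r)$ be the area of $h$ on $|z|<r$. By Cauchy-Schwarz, the length of $h$ on $|z|=t$ is $O(\sqrt{ta'(t)})$. For a smooth $1$-form $\alpha$, Stokes' formula and Cauchy-Schwarz then give
$$|T_h(r,d\alpha)|\leq C\int_1^r\sqrt{a'(t)/t}\,dt\leq C\sqrt{a(r)\log r}.$$
On the set of $r\geq2$ where $a(r)\log r>T(r)^{3/2}$ we have $1/(r\log r)<T'/T^{3/2}$. So this set has finite measure for $dr/(r\log r)$, while $[2,\infty)$ has infinite measure. Choose $r_n\to\infty$ outside it and outside the given set. The positive currents $T_h(r_n,\cdot)/T(r_n)$ have mass $1$, so a subsequence converges. The limit is closed because $T(r_n)\to\infty$. The last assertion is \eqref{jensen} applied to a section defining $G$.
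\end{proof}

\section{Riemann-Roch on a Kawamata cover}
This section is Bogomolov's argument \cite{Bo77}, applied to the orbifold cotangent bundle on a ramified cover. The use of such covers in place of stacks is well known (\cite{CP}, \cite{CDR}).

\begin{proposition}\label{RR}
Under the hypotheses of Theorem A, there are $N\geq1$ and an ample line bundle $A$ with $H^0(X,S^N\Omega_{(X,\Delta)}\otimes A^{-1})\neq0$.
\end{proposition}

\begin{proof}
Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM} gives a smooth connected projective surface $X'$ and a finite Galois morphism $\pi:X'\to X$ such that the divisors $R_i=\frac1{m_i}\pi^*C_i$ are integral. Let $d$ be its degree. The residue maps define a Galois invariant subsheaf $\cE$ by
$$0\to\cE\to\pi^*\Omega_X(\log D)\to\bigoplus_i\cO_{R_i}\to0.$$
It is locally free, with frame $\rho_1\pi^*\tau_1,\rho_2\pi^*\tau_2$, where $|\rho_j|=|x_j\circ\pi|^{w_j}$. Its determinant has class $\pi^*(K_X+\Delta)$, so it is big. Moreover
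$$c(\cE)^{-1}=\pi^*c(\Omega_X(\log D))^{-1}\prod_i(1+R_i+R_i^2).$$
The terms of degree $2$ give
$$\frac{c_1^2(\cE)-c_2(\cE)}d=\overline c_1^2-\overline c_2-\sum_i\frac{(K_X+D)C_i}{m_i}+\sum_{i\leq j}\frac{C_iC_j}{m_im_j}.$$
By adjunction, this is the left hand side of \eqref{ineq}.

Let $A_0$ be ample on $X$ and put $\cE_l=S^l\cE\otimes\pi^*A_0^{-1}$. By Hirzebruch-Riemann-Roch,
$$\chi(\cE_l)=\frac{l^3}6\big(c_1^2(\cE)-c_2(\cE)\big)+O(l^2)>0$$
for large $l$. Since $\cE^*\simeq\cE\otimes(\det\cE)^{-1}$, Serre duality gives $h^2(\cE_l)=h^0(\cE_l\otimes J_l^{-1})$, where $J_l=(\det\cE)^l\otimes\pi^*A_0^{-2}\otimes K_{X'}^{-1}$. As $\det\cE$ is big, $J_l$ has a non-zero section for large $l$. Then $h^2(\cE_l)\leq h^0(\cE_l)$, so $2h^0(\cE_l)\geq\chi(\cE_l)>0$.

The product of the $d$ Galois conjugates of a non-zero section of $\cE_l$ is a non-zero invariant section of $S^{ld}\cE\otimes\pi^*A_0^{-d}$. It descends to a section of $S^{ld}\Omega_X(\log D)\otimes A_0^{-d}$, and the frame of $\cE$ shows that \eqref{orb} holds.
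\end{proof}

\section{The conormal bundle of an orbifold curve}\label{conormal}
Fix an ample line bundle $A$ and a non-zero section $u$ of $S^N\Omega_{(X,\Delta)}\otimes A^{-1}$. We regard $u$ as a homogeneous polynomial on the fibres of $T_X(-\log D)$. Let $Y_0\subsetneq X$ be the set over which this polynomial is zero.

Let $p:P\to X$ be the bundle of lines in $T_X(-\log D)$, and $Z\subset P$ the divisor of lines on which $u$ vanishes. Let
$$M\subset p^*\Omega_X(\log D)$$
be the line subbundle of covectors vanishing on the tautological line. The derivative $f'$ of an orbifold curve is a non-zero meromorphic section of $f^*T_X(-\log D)$, so it defines a holomorphic lift $f_1:\bC\to P$. The bundle $f_1^*M$ is the logarithmic conormal bundle of $f$.

\begin{proposition}\label{polar}
Let $f$ be an orbifold entire curve with $f(\bC)\not\subset Y_0$ and $\log r=o(T_f(r,A))$. Then $f_1(\bC)\subset Z$, and there is an integer $k\geq1$ such that
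\begin{equation}\label{lower}
k\,T_{f_1}(r,M)\geq(1-o(1))\,T_f(r,A)
\end{equation}
for $r$ outside a set of finite Lebesgue measure.
\end{proposition}

\begin{proof}
For $\xi\in f^*T_X(-\log D)$, expand
$$u(f'+\xi)=Q_0+Q_1(\xi)+\dots+Q_N(\xi),$$
with $Q_j$ homogeneous of degree $j$. The coefficients of $Q_j$ are constant linear combinations of the functions \eqref{hol}. So $Q_j$ is a holomorphic section of $f^*(S^j\Omega_X(\log D)\otimes A^{-1})$. Since $Q_N=u\circ f\not\equiv0$, there is a least $k\geq0$ with $Q_k\not\equiv0$.

At a point where $f'$ is finite and non-zero, take linear coordinates $(a,b)$ on the fibre with $f'=(1,0)$, and write $u=\sum c_ja^{N-j}b^j$. Then $u(f'+\xi)=\sum c_j(1+a)^{N-j}b^j$. The terms of degree less than $k$ vanish, so $c_j=0$ for $j<k$, and $Q_k=c_kb^k$. Now $b$ generates $f_1^*M$ at this point. By continuity, $Q_k$ is a holomorphic section of the line subbundle $f_1^*M^k\otimes f^*A^{-1}$ on all of $\bC$.

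Near any point of $X$, the bundle $\Omega_X(\log D)$ has a frame $d\psi_1/\psi_1$, $d\psi_2/\psi_2$ with rational functions $\psi_j$: take $x_j$ or $1+x_j$ for suitable algebraic coordinates. By compactness, for a smooth metric on $T_X(-\log D)$,
$$\|Q_k\|\leq C\|f'\|^{N-k},\qquad\|f'\|\leq C\sum_\psi\Big|\frac{(\psi\circ f)'}{\psi\circ f}\Big|.$$
The sum is finite, and we keep only the charts met by $f$. Each $\psi\circ f$ is then a non-zero meromorphic function with characteristic $O(T_f(r,A))$. By the logarithmic derivative lemma, the mean of $\log^+\|Q_k\|$ on $|z|=r$ is $o(T_f(r,A))$ outside a set of finite measure.

Applying \eqref{jensen} to $Q_k$ gives \eqref{lower}. This inequality rules out $k=0$. So $Q_0=u(f')$ vanishes identically, that is, $f_1(\bC)\subset Z$.
\end{proof}

\section{Currents directed by a foliation}
A foliation $\cF$ on a smooth surface is given locally by a holomorphic vector field $v=a\partial_x+b\partial_y$ with isolated zeros. The form $\omega_0=a\,dy-b\,dx$ generates the conormal bundle $N_\cF^*$. A curve is invariant if $v$ is tangent to it.

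A singular point is \emph{reduced} if the eigenvalues of the linear part of $v$ can be ordered so that $\lambda_1\neq0$ and $\lambda_2/\lambda_1\notin\bQ_{>0}$. In particular the linear part is diagonalizable. Such a point lies on at most two irreducible germs of invariant curves, and these are smooth and mutually transverse. By Seidenberg's theorem \cite{Se}, all singular points of a foliation on a projective surface become reduced after finitely many blow-ups. See \cite[Chapter 1]{Br15} for these facts.

A closed positive $(1,1)$-current $\Phi$ is \emph{directed} by $\cF$ if $\Phi\wedge i\omega_0\wedge\overline\omega_0=0$. It is \emph{diffuse} if its Lelong numbers vanish outside a countable set. By Siu's theorem (\cite{Siu}, \cite[III.8]{De}), a closed positive $(1,1)$-current on a compact surface is a convergent sum
\begin{equation}\label{siu}
\Phi=\Phi_0+\sum_jc_j[\Gamma_j],
\end{equation}
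where $\Phi_0$ is closed, positive and diffuse, $c_j>0$, and the $\Gamma_j$ are irreducible curves. If $\Phi$ is directed then, by positivity, so is each term. In particular the $\Gamma_j$ are invariant.

\subsection{The local inequality}
Let $v$ be defined on a neighbourhood $U$ of $0\in\bC^2$ and vanish exactly at $0$, and let $\Phi$ be directed. By Cauchy-Schwarz, $\Phi\wedge\omega_0=\Phi\wedge\overline\omega_0=0$. So there is a unique positive Radon measure $\mu$ on $U^*=U\setminus\{0\}$ such that
\begin{equation}\label{mu}
\langle\Phi,\gamma\rangle=-i\int\gamma(v,\overline v)\,d\mu
\end{equation}
for all test $2$-forms $\gamma$ on $U^*$. The trace measure of $\Phi$ on $U^*$ is a constant multiple of $|v|^2\mu$. Note that $\mu$ may have infinite mass near $0$.

For every test function $\psi$ on $U^*$ we have
\begin{equation}\label{closed}
\int v(\psi)\,d\mu=\int\overline v(\psi)\,d\mu=0.
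\end{equation}
Indeed, by a partition of unity we may work in a chart where $v=\partial/\partial\zeta$. There the first integral is $i\langle\Phi,d(\psi\,d\overline\zeta)\rangle=0$. The second vanishes by conjugation.

\begin{lemma}\label{flux}
Assume that $\Phi$ is diffuse and that the linear part of $v$ is $\lambda_1x\partial_x+\lambda_2y\partial_y$, with $\lambda_1\neq0$. Let $g$ be holomorphic on $U$, with $\re(\overline{g(0)}\lambda_1)\geq0$. Then, for every real test function $\chi$ on $U$ equal to $1$ near $0$,
$$\re\int g\,\overline v(\chi)\,d\mu\leq0.$$
\end{lemma}

\begin{proof}
Replacing $g$ by $g+\varepsilon\lambda_1$ and letting $\varepsilon$ decrease to $0$, we may assume that $\re(\overline{g(0)}\lambda_1)>0$. Consider the real vector field
$$V=\overline g\,v+g\,\overline v.$$
We must show that $I=\int V(\chi)\,d\mu$ is at most $0$.

Since $g$ is holomorphic, $V(\psi)=v(\overline g\psi)+\overline v(g\psi)$. By \eqref{closed}, $\int V(\psi)\,d\mu=0$ for every test function $\psi$ on $U^*$. Hence $I$ does not depend on $\chi$. Also, the local flow $F_t$ of $V$ preserves $\mu$, because $\frac d{dt}\int\psi\circ F_t\,d\mu=\int V(\psi\circ F_t)\,d\mu=0$.

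Put $F=F_1$. Its differential at $0$ is diagonal, with entries $\rho_j=\exp(\overline{g(0)}\lambda_j)$, and $|\rho_1|>1$. Let $B$ be a small closed bidisc centred at $0$, near which $F_t$ is defined for $|t|\leq1$. Put
$$B_n=\{z\in B: F(z),\dots,F^n(z)\in B\},\qquad W=\bigcap_nB_n.$$
The $B_n$ are decreasing compact neighbourhoods of $0$, and $F(W)\subset W$.

\smallskip
\emph{Step 1. If $B$ is small, then $|x-x'|\leq|y-y'|$ for any two points $(x,y)$, $(x',y')$ of $W$.} This is the usual cone argument for stable manifolds. If $|\rho_2|>1$, then $0$ is repelling and $W=\{0\}$. Otherwise, choose $\delta>0$ with $|\rho_1|-\delta>1+\delta$, and take $B$ so small that $F-dF_0$ is $\delta$-Lipschitz on $B$ for the maximum norm. If $|x-x'|>|y-y'|$, the images of the two points under $F$ satisfy
$$|x_1-x_1'|\geq(|\rho_1|-\delta)|x-x'|>(1+\delta)|x-x'|\geq|y_1-y_1'|.$$
We can therefore iterate, and the distance between the two orbits tends to infinity. This is impossible in $B$.

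\smallskip
\emph{Step 2. We have $\mu(W\setminus\{0\})=0$.} By step 1, there is a constant $C$ such that, for $r\leq1$, any subset of $W$ is covered by at most $C/r^2$ balls of radius $r$ centred on that subset. Let $\sigma$ be the trace measure of $\Phi$, and fix $\varepsilon>0$. Let $W_n$ be the set of $z\in W$ such that, for all $r\leq1/n$, the open ball of centre $z$ and radius $r$ has $\sigma$-measure at most $\varepsilon r^2$. Then $\sigma(W_n)\leq C\varepsilon$. The $W_n$ increase and, as $\Phi$ is diffuse, they cover all but countably many points of $W$. Since Lelong numbers are finite, $\sigma$ has no atoms. So $\sigma(W)\leq C\varepsilon$ for every $\varepsilon$, which proves the claim.

\smallskip
\emph{Step 3. The flux.} Take $\chi$ supported in the interior of $B$. For a function $\psi$ supported in $B$, we extend $\psi\circ F_t$ by zero outside $F_{-t}(B)$. By invariance of $\mu$,
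\begin{align*}
I=\int_0^1dt\int V(\chi)\circ F_t\,d\mu&=\int(\chi\circ F-\chi)\,d\mu\\
&=\int(\mathbf 1_{B_n}\circ F-\mathbf 1_{B_n})\,d\mu.
\end{align*}
The last equality holds because $\chi-\mathbf 1_{B_n}$ vanishes near $0$ and so is integrable. A point of $F^{-1}(B_n)$ which lies in $B$ lies in $B_n$. Therefore
$$I\leq\mu\big(F^{-1}(B_n)\setminus B\big).$$
These sets are relatively compact in $U^*$, so they have finite measure. They decrease to $F^{-1}(W)\setminus B$, which has measure zero by step 2 and invariance. Thus $I\leq0$.
\end{proof}

\subsection{The global inequality}
We deduce the logarithmic form of Brunella's inequality (\cite{Br99}, \cite{EG}). The splitting \eqref{siu} and the localization at the singular points, a computation of Baum-Bott type, are used as in \cite{Br99}.

\begin{theorem}\label{normal}
Let $\cF$ be a foliation with reduced singularities on a smooth projective surface $S$. Let $E$ be a reduced divisor with invariant components, containing every irreducible invariant algebraic curve through a singular point. Put $L=N_\cF^*\otimes\cO(E)$. Then $\Phi\cdot L\leq0$ for every closed positive current $\Phi$ directed by $\cF$.
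\end{theorem}

\begin{proof}
We first localize $\Phi\cdot L$. Given local generators $v$ of $\cF$ and $\omega$ of $L$, define $g$ by $\iota_vd\omega=g\omega$. If $s$ is a reduced local equation of $E$, we may take
\begin{equation}\label{g}
\omega=\frac{a\,dy-b\,dx}s,\qquad\text{and then}\qquad g=\partial_xa+\partial_yb-\frac{v(s)}s.
\end{equation}
This function is holomorphic because $E$ is invariant. Fix such generators on disjoint neighbourhoods $U_q$ of the singular points $q$. Choose a smooth metric on $L$ for which they have norm $1$, after shrinking the $U_q$.

For any generator $\omega$ write $\|\omega\|^2=e^{-\varphi}$, so that the Chern form is $\Theta=\frac i{2\pi}\partial\overline\partial\varphi$. Multiplying $\omega$ by a unit $\psi$ adds $v(\psi)/\psi$ to $g$ and subtracts it from $v(\varphi)$. So $g+v(\varphi)$ is independent of $\omega$, and it is linear in $v$. A partition of unity gives a smooth $(1,0)$-form $\beta$, defined outside the singular points, with $\beta(v)=g+v(\varphi)$. Then
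$$d\beta(v,\overline v)=-\overline v\big(\beta(v)\big)=-\overline v(v(\varphi))=2\pi i\,\Theta(v,\overline v).$$
Let $\chi_q$ be a real test function on $U_q$ equal to $1$ near $q$, and put $\chi=\sum\chi_q$. We have $\Theta=(1-\chi)\Theta$, and $\beta(v)=g$ on $U_q$. As $\Phi$ is directed and closed, \eqref{mu} gives
\begin{equation}\label{loc}
\begin{aligned}
\Phi\cdot L=\frac1{2\pi i}\langle\Phi,(1-\chi)d\beta\rangle&=\frac1{2\pi i}\langle\Phi,d\chi\wedge\beta\rangle\\
&=\frac1{2\pi}\sum_q\int_{U_q\setminus\{q\}}g\,\overline v(\chi_q)\,d\mu.
\end{aligned}
\end{equation}
By \eqref{siu}, it is enough to treat diffuse currents and invariant curves.

Let $\Phi$ be diffuse. If $s_1=0$ is a branch of $E$ at $q$, then $ds_1(q)$ is an eigencovector of the linear part of $v$, with eigenvalue $(v(s_1)/s_1)(q)$. Two branches give independent eigencovectors. So by \eqref{g}, $g(q)=\sum_{j\in J}\lambda_j$ for some $J\subset\{1,2\}$, and
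$$\sum_{j\in J}\re\big(\overline{g(q)}\lambda_j\big)=|g(q)|^2.$$
Hence some non-zero eigenvalue $\lambda$ satisfies $\re(\overline{g(q)}\lambda)\geq0$; if $g(q)=0$, any non-zero eigenvalue does. Lemma \ref{flux} thus applies at every $q$. Taking real parts in \eqref{loc}, we get $\Phi\cdot L\leq0$.

Let $\Gamma$ be an irreducible invariant curve. If $\Gamma\not\subset E$, it contains no singular point, and \eqref{loc} with small $U_q$ gives $\Gamma\cdot L=0$. If $\Gamma\subset E$, write a local branch of $\Gamma$ as $\{y=0\}$, with $s=y$ or $s=xy$. By invariance, $y$ divides $b$, and $x$ divides $a$ in the second case. So $\omega$ is a logarithmic form, and its residue $ay/s$ along the branch is holomorphic. It is not identically zero, since $v$ has isolated zeros. The residue is therefore a non-zero section of $L^{-1}$ on the normalization of $\Gamma$, and $\Gamma\cdot L\leq0$.
\end{proof}

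\section{Application to orbifold surfaces}

\begin{proof}[Proof of Theorem B]
We keep the notation of section \ref{conormal} and first construct $Y$. Let $Z'$ be an irreducible component of $Z$ which dominates $X$. Let $\nu:S\to Z'$ be a projective resolution and put $\pi=p\circ\nu$, a generically finite map. A local generator $a_1\pi^*\tau_1+a_2\pi^*\tau_2$ of $\nu^*M$ can be read as a non-zero meromorphic $1$-form $\eta$ on $S$. These forms define a foliation $\cF$. By Seidenberg's theorem, we may choose $S$ so that its singularities are reduced.

Let $E$ be the union of the irreducible invariant algebraic curves which contain a singular point or lie in $\pi^{-1}(D)$. There are finitely many, since each singular point lies on at most two. Put $L=N_\cF^*\otimes\cO(E)$.

The form $\eta$ is holomorphic outside $\pi^{-1}(D)$. Near a general point of a component $\{y=0\}$ of $\pi^{-1}(D)$, it can be written $b_1\,dx+b_2\,dy/y$ with $b_1,b_2$ holomorphic. If it has a pole along this component, the pole is simple and the component is invariant. So $\eta$ is a holomorphic section of $L$, and
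$$L\simeq\nu^*M\otimes\cO(G)$$
for an effective divisor $G$. Since $\pi^*A$ is big, we can also write
$$\pi^*A^l\simeq H\otimes\cO(G')$$
with $l\geq1$, $H$ ample and $G'$ effective. Let $\Sigma\subsetneq Z'$ be a subvariety outside which $\nu$ is an isomorphism. Define
$$Y=D\cup Y_0\cup\bigcup_{Z'}\big(p(\Sigma)\cup\pi(E\cup G\cup G')\big).$$
This is a proper subvariety of $X$.

Suppose that $f$ is an orbifold entire curve not contained in $Y$. Then so is $f\circ\exp$, which is periodic and hence has infinite area. We may therefore assume that $\log r=o(T_f(r,A))$. By Proposition \ref{polar}, $f_1(\bC)$ lies in an irreducible component $Z'$ of $Z$. This component dominates $X$, because the others lie over $Y_0$.

As $f_1(\bC)\not\subset\Sigma$, the curve $f_1$ lifts to $h:\bC\to S$. By definition of $M$ we have $h^*\eta=0$. As $h(\bC)\not\subset E\cup G$, this gives $h^*\omega_0=0$. Let $\Phi$ be the current of $h$ given by Lemma \ref{current}, for radii at which \eqref{lower} holds. It is directed by $\cF$, and $\Phi\cdot H>0$, $\Phi\cdot G\geq0$, $\Phi\cdot G'\geq0$. With \eqref{lower} and Theorem \ref{normal}, we obtain
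$$0<\Phi\cdot\pi^*A\leq k\,\Phi\cdot\nu^*M\leq k\,\Phi\cdot L\leq0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{RR} provides the section required in Theorem B.
\end{proof}

\begin{remark}
The multiplicities of $f$ enter only through \eqref{hol}. As in \cite{Rou12}, they need only be at least $m_i$, not divisible by $m_i$. The cases $\Delta=0$ and $m_i=\infty$ are included, so the theorems of Bogomolov-McQuillan and El Goul for $c_1^2>c_2$ and $\overline c_1^2>\overline c_2$ are reproved as well.
\end{remark}

\end{document}
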